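\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\surf}{\mathcal{S}}

\begin{document}
\title{Tilting objects on orbifold surfaces by sliding tagged arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
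We give a short proof of the theorem of Amiot and Plamondon on rigid and tilting objects given by tagged arcs in the Fukaya category of an orbifold surface. A single $A_\infty$-relation yields an exact triangle that slides an arc off an orbifold point. Morphism spaces then follow from long exact sequences, and generation follows from an Euler characteristic count and repeated sliding.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the partially wrapped Fukaya category of an orbifold surface $\surf/G$, where $G$ is a group of order two acting on a graded marked surface $\surf$. Amiot and Plamondon \cite{AP} construct this category from a skew-group $A_\infty$-category and attach objects to graded tagged arcs. Their main theorem \cite[Theorem 5.10]{AP} says when a family of non-crossing arcs gives a rigid object, and that a rigid family of the right size gives a tilting object. It produces many algebras derived equivalent to the skew-gentle algebras of \cite{GP}. We reprove this theorem in full, with the same conventions for tags (Theorem~\ref{thm:main}).

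The original proof writes down twisted complexes, isomorphisms and idempotents for each kind of arc. It multiplies them, with all signs, for each kind of intersection and each change of arc system \cite[Sections 3.4 and 4]{AP}. The tilting statement is then obtained by comparing the number of arcs with the rank of the category. Passing from this count to generation needs a further argument, which we supply.

Our proof contains one sign computation, the Stasheff relation for four morphisms in a quadrilateral (Lemma~\ref{lem:square}). It shows that the tags of an arc can be read from its class in the Grothendieck group, so no change of arc system has to be computed. It also gives an exact triangle that slides the end of an arc from an orbifold point to the boundary (Lemma~\ref{lem:slide}). Sliding reduces both the computation of morphisms and the proof of generation to the case of disjoint arcs, where the answer is visible from the definition of the category. We use no result of \cite{AP}, and no formula for morphisms between strings or bands. The input is the construction of Haiden, Katzarkov and Kontsevich \cite{HKK} for the smooth surface $\surf$, together with standard topology of arcs.

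Several ingredients have predecessors. The quadrilateral, and the two-term complex attached to an arc joining two orbifold points, come from \cite{AP}; tagged arcs go back to \cite{FST}. Cho and Kim \cite{CK} define an $A_\infty$-category directly on tagged arcs. Our open angles and walls are their interior morphisms and non-morphisms, and a counterpart of our triangle appears there as a disc sequence. Barmeier, Schroll and Wang \cite{BSW} classify the formal generators given by dissections, using a cosheaf construction; see \cite{BW} for a survey. These two approaches first build a new $A_\infty$-structure and prove its Morita invariance. Qiu, Zhang and Zhou \cite{QZZ} prove, in another model, a much more general intersection formula than Proposition~\ref{prop:hom}. Our counting argument adapts the use of winding numbers for gentle algebras in \cite{APS}. The class in the Grothendieck group is suggested by the Lefschetz fixed point formula, and the slides are the usual edge slides of ribbon graphs.

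Section~\ref{sec:setup} fixes the setting. In Section~\ref{sec:objects} we establish the exact triangle and show that the objects are well defined. Morphisms are computed in Section~\ref{sec:hom}, and the theorem is stated and proved in Section~\ref{sec:tilting}.

\section{Fukaya categories of surfaces with an involution}\label{sec:setup}

Throughout, $K$ is an algebraically closed field of characteristic different from $2$, and $G=\{1,g\}$. The surface $\surf$ is compact, connected and oriented. It carries a line field $\eta$ and a non-empty finite set $\bM$ of disjoint marked segments in its boundary. A boundary component may be unmarked, but is never completely marked. The involution $g$ preserves the orientation, $\eta$ and $\bM$, and has finitely many fixed points. In particular it permutes the marked segments freely.

\subsection{The smooth surface}

A \emph{full system} $\bS$ is a set of disjoint, pairwise non-isotopic graded simple arcs with ends in $\bM$. It must contain the boundary arcs, and cut $\surf$ into discs and annuli around unmarked boundary components. Its arcs are the objects of an $A_\infty$-category $\cA_\bS$. Let $\cF$ be the split closure of $H^0\Tw\cA_\bS$, and write $\Hom^*$ for graded morphism spaces. We use the following facts from \cite[Sections 3.3 and 4.1, Theorem 4.3]{HKK}; see \cite[Definition 3.24]{OZ} for unmarked boundary components.

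\begin{enumerate}
\item[(F1)] A basis of morphisms is given by the identities and the \emph{$\bM$-segments}. These are the paths in $\bM$ from one arc end to another, running against the orientation of the boundary. We have $\mu^1=0$, and $\mu^2(v,u)$ is $(-1)^{|u|}vu$ if the concatenation $vu$ exists and $0$ otherwise. If $u,v,w$ are the consecutive corners of a triangle, then
\[
\mu^3(ew,v,u)=e,\qquad \mu^3(w,v,ue)=(-1)^{|e|}e
\]
whenever the concatenations exist.
\item[(F2)] If arcs and $\bM$-segments bound a polygon, a side that occurs only once lies in the triangulated subcategory generated by the other sides. The corners of a triangle are, up to shifts and signs, the maps of an exact triangle.
\item[(F3)] An inclusion of full systems induces an equivalence on $\cF$. A graded arc, or a graded loop with a local system, defines an object whose isomorphism class does not depend on the system. Shifting the grading shifts the object.
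\item[(F4)] Let $c,c'\colon X\to Y$ be two $\bM$-segments such that $X,c,Y,c'$ form a closed chain homotopic to a graded simple loop. The objects given by this loop with a local system of rank one are the cones of $c+\lambda c'$ for $\lambda\in K^*$, with a shift determined by the gradings. They are indecomposable and pairwise non-isomorphic.
\end{enumerate}

\subsection{The skew-group category}

If $\bS$ is $G$-invariant, then $G$ acts strictly on $\cA=\cA_\bS$. The skew-group category $\cA*G$ has objects $\{U\}$ for $U\in\bS$, morphism spaces $\bigoplus_{h\in G}\Hom(hU,V)\otimes h$, and products
\[
\mu^k(a_k\otimes h_k,\dots,a_1\otimes h_1)=\mu^k(a_k,h_ka_{k-1},\dots,h_k\cdots h_2a_1)\otimes h_k\cdots h_1 .
\]
Let $\cD$ be the split closure of $H^0\Tw(\cA*G)$. It has finite-dimensional graded morphism spaces, so it is Krull--Schmidt.

An invariant set of disjoint non-isotopic graded arcs extends to an invariant full system. Any two invariant full systems are related by a chain of inclusions, by the usual flip argument on the quotient. As in \cite{AP}, we identify their categories along such chains. The gradings of boundary arcs are fixed once and for all, and a regraded boundary arc stands for the shifted object.

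There are exact functors $\{-\}\colon\cF\to\cD$ and $\Res\colon\cD\to\cF$, adjoint on both sides. There is also an involution $\sigma$ of $\cD$, which changes the sign of the morphisms $a\otimes g$. They commute with changes of system, and
\begin{equation}\label{eq:indres}
\Res\{U\}\cong U\oplus gU,\quad \{\Res E\}\cong E\oplus\sigma E,\quad \sigma\{U\}\cong\{U\},\quad g\Res E\cong\Res E .
\end{equation}
These are the standard formulas for skew-group algebras \cite{RR}. They hold strictly on direct sums of objects of $\cA$ and $\cA*G$, and so pass to twisted complexes and summands. By the second one, every object of $\cD$ is a summand of some $\{U\}$. Hence $\cD$ is also the split closure of $H^0((\Tw\cA)*G)$, the other description used in \cite{AP}.

If $X\in\bS$ is an invariant arc, the idempotents $\frac12(1_X\otimes1\pm1_X\otimes g)$ split $\{X\}$ as $X^+\oplus X^-$. We have $\Res X^s=X$ and $\sigma X^s=X^{-s}$. For invariant arcs $X,Y$ and any arc $Z$, the functor $\Res$ identifies morphisms as follows:
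\begin{equation}\label{eq:equiv}
\begin{aligned}
X^s\to\{Z\}&\quad\text{with pairs } (a,\,s\,ga),\quad a\colon X\to Z;\\
\{Z\}\to Y^t&\quad\text{with pairs } (b,\,t\,gb),\quad b\colon Z\to Y;\\
X^s\to Y^t&\quad\text{with maps } f\colon X\to Y \text{ such that } gf=st\,f .
\end{aligned}
\end{equation}

\subsection{Tagged arcs}

Let $\Sigma=\surf/G$. Its \emph{orbifold points} are the images of the fixed points. An \emph{arc} on $\Sigma$ is an embedded path whose two distinct ends are orbifold points or lie inside marked segments. Its interior avoids the boundary and the orbifold points, and it is not contractible into $\bM$. Homotopies never cross orbifold points.

We call an arc \emph{plain}, \emph{single} or \emph{double} when it has $0$, $1$ or $2$ orbifold ends. Its preimage in $\surf$ is then a pair of arcs, an invariant arc, or an invariant simple loop. Every arc $\alpha$ comes with an invariant grading of its preimage and a \emph{tag} $\varepsilon_P(\alpha)=\pm1$ at each orbifold end $P$. The word \emph{isotopic} refers to the underlying arcs.

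A \emph{noose} is a plain arc cutting out a disc that contains one orbifold point and nothing else. Both of its lifts are isotopic to one invariant arc. The \emph{tagged arcs} of the main theorem are the arcs other than nooses; we use nooses only as auxiliary arcs.

If $\alpha$ and $\beta$ end at an orbifold point $P$, the \emph{angle from $\alpha$ to $\beta$} is the counterclockwise sector between them. Its degree is the intersection index of the lifts. Degrees add, and a full turn around $P$ has degree $1$.

\begin{definition}
An angle of degree $r$ from $\alpha$ to $\beta$ at $P$ is \emph{open} if $\varepsilon_P(\alpha)\varepsilon_P(\beta)=(-1)^r$.
\end{definition}

Thus exactly one of the two angles between $\alpha$ and $\beta$ at $P$ is open. Suppose that a connected subsurface $R$ has no orbifold point in its interior and is bounded by arcs and \emph{corners}, that is, $\bM$-segments or angles. The Poincar\'e--Hopf formula for the line field reads
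\begin{equation}\label{eq:PH}
\sum_{\text{corners }\kappa}(1-|\kappa|)=2\chi(R).
\end{equation}

A plain arc with lift $Z$ defines the object $\{Z\}$. (In \cite{AP} two copies of it are taken, which affects neither rigidity nor generation.) A single arc with lift $X$ and tag $s$ defines the object $X^s$. We use the same letter for an arc and its object.

\begin{lemma}\label{lem:disjoint}
Consider disjoint, pairwise non-isotopic plain or single arcs, none of which is a noose around the orbifold end of another.
\begin{enumerate}
\item For two of them, the $\bM$-segments from $\alpha$ to $\beta$ form a basis of $\Hom^*(\alpha,\beta)$. The composite of two concatenable $\bM$-segments is a non-zero multiple of their concatenation.
\item If $\alpha$ is plain and not a noose, then $\End^*(\alpha)$ has as a basis the identity and the $\bM$-segments from $\alpha$ to itself.
\item For an invariant arc $X$, we have $\End^*(X^s)=K$ and $\Hom^*(X^s,X^{-s})=0$.
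\end{enumerate}
\end{lemma}

\begin{proof}
Put the lifts in an invariant full system, a noose contributing one invariant arc. The $\bM$-segments in $\Sigma$ are the orbits of those in $\surf$, and these orbits are free. The two ends of an invariant arc lie on different marked segments. The bases now come from (F1) and \eqref{eq:equiv}. For composites, choose concatenable lifts $u$ and $v$. If the middle arc is invariant, then $v\circ gu=0$, so its idempotent only contributes a factor $\frac12$.
\end{proof}

Now let $\alpha$ be a double arc. Take a simple path from $\bM$ to one side of $\alpha$ and continue it along $\alpha$ in both directions. This gives two disjoint single arcs $X$ and $Y$, named so that the short $\bM$-segment $c$ between them goes from $X$ to $Y$. We call $(X,Y)$ a \emph{triangle on $\alpha$} (Figure~\ref{fig}, right).

\begin{definition}\label{def:double}
Grade $X$ and $Y$ arbitrarily. Let $p$ and $r$ be the degrees of the corners from $\alpha$ to $X$ and from $Y$ to $\alpha$, so that $|c|=1-p-r$. Tag $X$ and $Y$ so that both corners are open. The object $\alpha$ is defined by the exact triangle
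\[
Y[-r]\longrightarrow\alpha\longrightarrow X[p]\xrightarrow{\ c\ }Y[1-r].
\]
\end{definition}

Since $\Hom^*(X,Y)=Kc$, this is the double tagged object of \cite[Definition 4.15]{AP}, where $r$ is written $1-q$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw (0,0)--node[left]{$Z$}(0,3)--node[above]{$W$}(4,3)--node[right]{$gZ$}(4,0)--node[below]{$gW$}(0,0);
\draw[blue] (0,0)--(4,3) (0,3)--(4,0);
\foreach \x/\y in {0/0,0/3,4/3,4/0} \fill (\x,\y) circle (2.5pt);
\node[red] at (2,1.5) {$\times$}; \node at (2,1.1) {$P$};
\node[blue] at (1.2,1.2) {$X$}; \node[blue] at (1.2,1.8) {$Y$};
\node at (0.25,0.6) {$a$}; \node at (0.85,0.25) {$gd$};
\node at (0.25,2.4) {$b$}; \node at (0.8,2.75) {$c$};
\node at (3.2,2.75) {$d$}; \node at (3.7,2.35) {$ga$};
\node at (3.7,0.65) {$gb$}; \node at (3.15,0.22) {$gc$};
\begin{scope}[xshift=8cm]
\draw[blue] (-1.8,0.3)--node[left]{$X$}(0,2.8)--node[right]{$Y$}(1.8,0.3);
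\draw (-1.8,0.3)--node[below]{$\alpha$}(1.8,0.3);
\fill (0,2.8) circle (2.5pt);
\node[red] at (-1.8,0.3) {$\times$}; \node[red] at (1.8,0.3) {$\times$};
\node at (-2.1,0) {$P$}; \node at (2.1,0) {$Q$};
\node at (0,2.25) {$c$}; \node at (-1.25,0.58) {$p$}; \node at (1.25,0.58) {$r$};
\end{scope}
\end{tikzpicture}
\caption{An invariant quadrilateral in $\surf$, and a triangle on a double arc in $\Sigma$. Dots are marked segments. Corners run counterclockwise.}\label{fig}
\end{figure}

\section{Objects attached to tagged arcs}\label{sec:objects}

\subsection{The quadrilateral}

Let $\bS$ be an invariant full system with a quadrilateral face centred at a fixed point $P$. Let $X$ and $Y$ be its diagonals, graded arbitrarily. As in Figure~\ref{fig}, we have $\bM$-segments
\[
X\xrightarrow{a}Z\xrightarrow{b}Y\xrightarrow{c}W\xrightarrow{d}X .
\]
By \eqref{eq:PH}, the angle from $X$ to $Y$ has degree $p=|a|+|b|$.

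\begin{lemma}\label{lem:square}
If $st=(-1)^{p-1}$, there is an exact triangle in $\cD$
\[
X^s\xrightarrow{\ a\ }\{Z\}[|a|]\xrightarrow{\ b\ }Y^t[p]\longrightarrow X^s[1].
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:sign}
gb\circ ga=(-1)^p\,b\circ a\neq0\quad\text{in }\cF .
\end{equation}
We may regard $\cA_{\bS\cup X}$ and $\cA_{\bS\cup Y}$ as full subcategories of one $A_\infty$-category with $\mu^1=0$ that computes morphisms in $\cF$. Indeed, their restricted Yoneda functors to $\cA_\bS$-modules agree on $\cA_\bS$. After passing to a minimal model, one formal diffeomorphism \cite[(1c)]{Sei} makes both functors strict.

Consider the sequence
\[
X\xrightarrow{\ a\ }Z\xrightarrow{\ cb\ }W\xrightarrow{\ (ga)d\ }gZ\xrightarrow{\ gb\ }Y .
\]
Consecutive terms are not concatenable. By (F1), the first three have product $\mu^3$ equal to $ga$, and the last three have product $(-1)^{|b|}b$. So the Stasheff relation is
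\[
\mu^2(gb,ga)+(-1)^{|a|-1}(-1)^{|b|}\mu^2(b,a)=0 .
\]
If $b\circ a$ were zero, then by (F2) the segment $b$ would factor through the longer segment $cb$, contradicting (F1). This proves \eqref{eq:sign}.

We now omit shifts. Let $C$ be the cone of $a\colon X^s\to\{Z\}$, so that $\Res C$ is the cone of $(a,s\,ga)\colon X\to Z\oplus gZ$. The cone of $ga$ is $gW$. The octahedral axiom for $X\to Z\oplus gZ\to gZ$ therefore gives an exact triangle $gW\to Z\to\Res C$ whose first map is $\pm a(gd)$. By (F2), it identifies $\Res C$ with $Y$, and $Z\to\Res C$ with $b$.

By \eqref{eq:indres}, $C$ is then an indecomposable summand of $\{Y\}$, so $C\cong Y^t$ for some sign $t$. As $\End(Y)=K$, we can choose the isomorphism so that $\{Z\}\to C$ becomes $b$. The composite $X^s\to\{Z\}\to Y^t$ vanishes, which by \eqref{eq:equiv} means $b\circ a+st\,gb\circ ga=0$. Now \eqref{eq:sign} forces $st=(-1)^{p-1}$.
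\end{proof}

\subsection{Tags in the Grothendieck group}

For $E\in\cD$, put $\delta(E)=[E]-[\sigma E]\in K_0(\cD)$. This is additive on exact triangles and vanishes on the objects $\{U\}$.

\begin{proposition}\label{prop:objects}
There are linearly independent classes $\delta_P\in K_0(\cD)$, one for each orbifold point, such that
\begin{equation}\label{eq:delta}
\delta(\alpha)=\sum_{P\text{ end of }\alpha}\varepsilon_P(\alpha)\,\delta_P
\end{equation}
for every arc $\alpha$. Up to isomorphism, the object $\alpha$ does not depend on the systems, chains of inclusions or triangle used to define it. Shifting the grading of $\alpha$ by one and reversing its tags gives the object $\alpha[1]$.
\end{proposition}

\begin{proof}
Given an invariant full system $\bS$, put $\delta_P=\delta(X^+)$. Here $X$ is the arc of $\bS$ through $P$ if there is one. Otherwise $X$ is any graded invariant diagonal of the face containing $P$, a polygon with at least four sides. Two different diagonals $X,Y$ span a quadrilateral, whose sides we may add to $\bS$. Lemma~\ref{lem:square} then gives
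\[
s\,\delta(X^+)+(-1)^pt\,\delta(Y^+)=0\quad\text{when } st=(-1)^{p-1},
\]
so $\delta(X^+)=\delta(Y^+)$. Two gradings of one diagonal are compared through another diagonal. Hence $\delta_P$ depends only on $\bS$. If $\bS\subset\bS'$, the same $X$ serves for both, so $\delta_P$ is preserved by all our identifications.

Formula \eqref{eq:delta} follows for single arcs, and then for double arcs by Definition~\ref{def:double}. Choose disjoint invariant arcs $X_P$, one through each $P$. By Lemma~\ref{lem:disjoint}, the Euler form of $X_P^+$ with $\delta_Q$ is $1$ if $P=Q$ and $0$ otherwise. So the $\delta_P$ are independent.

Plain arcs are covered by (F3). Let $\alpha$ be single or double, and fix one set of choices. Let $E$ be the object obtained from other choices. We claim that $\Res E\cong\Res E_0$, where $E_0$ is obtained from the fixed choices for some tagging of $\alpha$. For a single arc this is (F3). For a double arc, (F3) and (F4) show that $\Res E$ is the shifted cone $B_\lambda$ of $c+\lambda\,gc$ for some $\lambda$. Since $gB_\lambda\cong B_{1/\lambda}$, \eqref{eq:indres} gives $\lambda=\pm1$. Both values arise from taggings, by \eqref{eq:equiv}, and the claim follows.

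Thus $E$ is an indecomposable summand of $E_0\oplus\sigma E_0$. So it comes from the fixed choices for some tagging, and \eqref{eq:delta} shows that this tagging is the given one. The same argument applies to $E[1]$, and $\delta(E[1])=-\delta(E)$ gives the last assertion.
\end{proof}

If $\surf$ is a disc with two marked segments, its only arc is an invariant boundary arc. In that case the last assertion is the convention for tagging its other gradings.

\subsection{Sliding}

Let $X$ be a single arc ending at $P$. Let $\alpha$ be an arc, not isotopic to $X$, that meets $X$ exactly in $P$. Choose one of the two angles between them. The \emph{slide} $\alpha'$ of $\alpha$ through this angle follows $\alpha$ from its other end to near $P$, crosses the angle, and follows $X$ to $\bM$. It keeps the grading and the tag, if any, that $\alpha$ has at its other end. Let $e$ be the short $\bM$-segment between $X$ and the new end of $\alpha'$.

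\begin{lemma}\label{lem:slide}
Suppose that the chosen angle is open and has degree $r$. Then there is an exact triangle
\begin{align*}
&X[r-1]\xrightarrow{\ e\ }\alpha'\longrightarrow\alpha\longrightarrow X[r]&&\text{if the angle goes from $\alpha$ to $X$,}\\
&X[-r]\longrightarrow\alpha\longrightarrow\alpha'\xrightarrow{\ e\ }X[1-r]&&\text{if the angle goes from $X$ to $\alpha$.}
\end{align*}
\end{lemma}

\begin{proof}
If $\alpha$ is double, then $X$ and $\alpha'$ form a triangle on $\alpha$. The corner between $\alpha$ and $\alpha'$ is open of degree $0$, so this is Definition~\ref{def:double}.

If $\alpha$ is single, the lifts of $X$ and $\alpha$ are the diagonals of a quadrilateral whose sides lift the two slides of $\alpha$. These sides are not contractible, because $\alpha$ is not isotopic to $X$. So the quadrilateral is a face of an invariant full system. Apply Lemma~\ref{lem:square} to the pair $(X,\alpha)$ in the first case and to $(\alpha,X)$ in the second.
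\end{proof}

\section{Morphisms between tagged arcs}\label{sec:hom}

\begin{proposition}\label{prop:hom}
Let $\alpha$ and $\beta$ be non-isotopic tagged arcs meeting at most in orbifold ends. Then $\dim\Hom^\ell(\alpha,\beta)$ is the number of $\bM$-segments and open angles of degree $\ell$ from $\alpha$ to $\beta$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:disjoint} covers disjoint plain or single arcs. Three cases remain.

\smallskip\noindent\emph{Case 1: $\alpha$ is double and $\beta$ is a plain or single arc disjoint from it.} Here we allow $\beta$ to be a noose. Both sides of $\beta$ touch $\bM$, so there is a triangle $(X,Y)$ on $\alpha$ disjoint from $\beta$. Concatenation with $c$ is a bijection from the $\bM$-segments $Y\to\beta$ to those $X\to\beta$, and from those $\beta\to X$ to those $\beta\to Y$. By Lemma~\ref{lem:disjoint}, $\Hom^*(\alpha,\beta)=0=\Hom^*(\beta,\alpha)$.

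\smallskip\noindent\emph{Case 2: one arc is a single arc $X$ ending at $P$, and the other arc $\beta$ also ends at $P$.} Let $X'$ be $X$ with the tag that makes the angle from $\beta$ to $X'$ open, and let $r$ be its degree. Sliding through it gives an exact triangle
\[
X'[r-1]\xrightarrow{\ e\ }\beta'\longrightarrow\beta\longrightarrow X'[r].
\]
The arc $\beta'$ is not a noose around $P$, as $\beta$ is not isotopic to $X$. By Lemma~\ref{lem:disjoint}, $\Hom^*(X,\beta')$ has a basis consisting of $e$ and the $\bM$-segments from $X$ to $\beta$.

Apply $\Hom^*(X,-)$. If $X=X'$, the identity of $X$ cancels $e$. If $X\neq X'$, then $\Hom^*(X,X')=0$ and $e$ survives, in degree $1-r$. This is exactly the case in which the angle from $X$ to $\beta$, of degree $1-r$, is open. The computation of $\Hom^*(\beta,X)$ is dual, using the second triangle of Lemma~\ref{lem:slide}.

\smallskip\noindent\emph{Case 3: both arcs are double.} Every component of $\Sigma\setminus(\alpha\cup\beta)$ is adjacent to $\alpha$. So there is a triangle $(X,Y)$ on $\alpha$ meeting $\beta$ at most in the ends $P,Q$ of $\alpha$. Give $X$ and $Y$ the grading and tags of $\alpha$, so that $p=r=0$ in Definition~\ref{def:double}. By Cases 1 and 2, $\Hom^*(X,\beta)$ and $\Hom^*(Y,\beta)$ count the open angles from $\alpha$ to $\beta$ at $P$ and at $Q$. It remains to see that $c$ induces the zero map between these spaces.

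One of them vanishes unless $\beta$ joins $P$ and $Q$, so assume that it does. Push the path $X\cup\beta\cup Y$ slightly towards the side containing $c$. This gives a path $Z$ with both ends on $c$, disjoint from $X$, $Y$ and $\beta$. If $Z$ were contractible, then $X,\beta,Y,c$ would bound a disc with no interior orbifold point, and $\beta$ would be isotopic to $\alpha$. So $Z$ is a plain arc. It is not a noose around $P$ or $Q$, since it misses $\beta$. By Lemma~\ref{lem:disjoint}, $c$ factors through a shift of $Z$, and $\Hom^*(Z,\beta)=0$ by Case 1.
\end{proof}

\begin{proposition}\label{prop:parallel}
Let $\alpha$ and $\beta$ be two taggings of the same graded double arc. Then $\Hom^*(\alpha,\beta)$ is $K$ in degree $0$ if the tags agree at both ends, $K$ in degree $1$ if they differ at both ends, and $0$ otherwise.
\end{proposition}

\begin{proof}
Use one triangle $(X,Y)$ for both, with $p=r=0$. There are no morphisms from $Y$ to $X$. By Lemma~\ref{lem:disjoint}, $\Hom^*(\alpha,\beta)$ is the cohomology of a two-term complex. In degree $1$ it is $Kc$. In degree $0$ it has one identity for each end where the tags agree, and each identity maps onto $Kc$.
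\end{proof}

\section{Tilting objects}\label{sec:tilting}

An object $T$ is \emph{rigid} if $\Hom^\ell(T,T)=0$ for all $\ell\neq0$. It is \emph{tilting} if, in addition, the thick subcategory it generates is $\cD$. Suppose that $\Sigma$ has genus $\bar{\mathbf g}$, with $\bar{\mathbf b}$ boundary components, $\bar{\mathbf m}$ marked segments and $\mathbf x$ orbifold points. Put
\[
N=\bar{\mathbf m}+\bar{\mathbf b}+2\bar{\mathbf g}-2+2\mathbf x=\bar{\mathbf m}-\chi(\Sigma)+2\mathbf x .
\]

\begin{theorem}[{\cite[Theorem 5.10]{AP}}]\label{thm:main}
Let $C_1,\dots,C_n$ be pairwise distinct graded tagged arcs on $\Sigma$ that meet only at orbifold points. The object $T=\bigoplus_iC_i$ is rigid if and only if the following conditions hold.
\begin{enumerate}
\item Suppose that $C_i$ and $C_j$ are isotopic, with $i\neq j$, and that their gradings differ by $p$. Then either they are single and the product of their tags is $(-1)^{p-1}$, or they are double and this product is $(-1)^{p-1}$ at one end and $(-1)^p$ at the other.
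\item Every $\bM$-segment between two non-isotopic arcs of the family, or from one of the arcs to itself, has degree $0$.
\item If two non-isotopic arcs of the family meet at an orbifold point, they have the same tag there, and the two angles between them have degrees $0$ and $1$.
\end{enumerate}
When these conditions hold, $n\le N$. If moreover $n=N$, then $T$ is tilting.
\end{theorem}

\subsection{Rigidity}

Condition (3) says that the open angle between the two arcs has degree $0$. By Lemma~\ref{lem:disjoint} and Propositions~\ref{prop:hom} and~\ref{prop:parallel}, conditions (2) and (3) therefore say that there are no morphisms of non-zero degree between non-isotopic arcs, or from an arc to itself.

Let $C_i$ and $C_j$ be isotopic, with $i\ne j$. By Proposition~\ref{prop:objects}, $C_i\cong C'[p]$, where $C'$ has the grading of $C_j$ and the tags of $C_i$ multiplied by $(-1)^p$. If $C'=C_j$, then $p\neq0$ and $T$ is not rigid. If $C'$ and $C_j$ differ at two ends, there are morphisms of degrees $1+p$ and $1-p$ between $C_i$ and $C_j$, so again $T$ is not rigid. If they differ at exactly one end, there are no morphisms between them. This last case is condition (1), so the first assertion is proved.

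\subsection{Counting regions}

From now on we assume (1)--(3). Draw isotopic arcs parallel to each other and cut $\Sigma$ along all the arcs into \emph{regions}. A \emph{wall} is a corner of a region, at an orbifold point, that is not open. If only one arc ends at $P$, the full turn around $P$ is a wall.

By (1), an isotopy class contains at most two arcs, because the product of all the tags of an arc, multiplied by $(-1)^p$ in the single case, changes sign between any two of them. The two corners of the bigon between parallel arcs have degrees $p$ and $-p$. So (1) says that \emph{each such bigon contains exactly one wall}.

\begin{lemma}\label{lem:onewall}
The arcs can be drawn so that there is exactly one wall at each orbifold end. Where three or more arcs end, the other corners have degree $0$.
\end{lemma}

\begin{proof}
The degrees of the corners at $P$ add up to $1$, so the number of walls at $P$ is odd. This settles the case of at most two arcs.

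Otherwise at least two isotopy classes end at $P$. By (3), all tags at $P$ agree, and corners between non-isotopic arcs have degree $0$ or $1$. Comparison with a third arc shows that a corner between parallel arcs has degree $0$ or $\pm1$. Exchanging the two arcs changes its sign, so we can make it non-negative. No conflict arises between the ends of a pair of double arcs: their tags differ at one end, and by (3) no other arc ends there. Now the degrees at $P$ are non-negative with sum $1$, and the walls are the corners of odd degree.
\end{proof}

\begin{lemma}\label{lem:region}
Every region contains a wall, an interior orbifold point, or an unmarked part of $\partial\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $R$ contains none of these. Then $R$ is not the bigon of a parallel pair. Call a corner of $R$ \emph{ordinary} if it does not lie between two parallel arcs. By (2) and (3), ordinary corners have degree $0$. Any other corner is a \emph{tip}: it is the complement of the bigon of a parallel pair, at an orbifold point $Q$ where only this pair ends.

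A tip is open, so the wall of the bigon is at $Q$. A third arc ends at the other end $V$ of the pair, for otherwise $R$ would contain unmarked boundary or the wall at $V$. The corner of the bigon at $V$ thus has degree $0$, by (2) or Lemma~\ref{lem:onewall}. So the two gradings agree and the tip has degree $1$. The two corners of $R$ next to the tip are ordinary.

Hence $R$ has an ordinary corner, and by \eqref{eq:PH} it has exactly $2\chi(R)$ of them. So $R$ is a disc with two ordinary corners. They split its boundary into two paths, each of which is either one arc or a parallel pair joined by a tip. There are three possibilities.
\begin{itemize}
\item The paths are two distinct arcs. These are then isotopic, and the corners are not ordinary.
\item Exactly one path has a tip. The other is then a noose, or has both ends at one orbifold point. Neither is a tagged arc.
\item Both paths have tips, or they are the two sides of one arc. Then $R$, with the adjacent bigons, fills $\Sigma$. So $\Sigma$ has no unmarked boundary.
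\end{itemize}
Each is a contradiction.
\end{proof}

Call a family of arcs meeting only at orbifold ends (nooses allowed) \emph{complete} if every orbifold point is an end and carries exactly one wall, and every region is of one of the following kinds:
\begin{enumerate}
\item[(a)] a disc with one unmarked boundary interval and no wall;
\item[(b)] a disc with one wall and no unmarked boundary interval;
\item[(c)] an annulus around an unmarked boundary component, with no wall and no unmarked boundary interval.
\end{enumerate}

\begin{proposition}\label{prop:count}
We have $n\le N$. If $n=N$, the family $C_1,\dots,C_n$ is complete.
\end{proposition}

\begin{proof}
Let $m_R$, $w_R$ and $x_R$ count the unmarked boundary intervals, the walls and the interior orbifold points of a region $R$. If $x'$ orbifold points are ends of arcs, then
\[
\sum_Rm_R=\bar{\mathbf m},\quad\sum_Rw_R=x',\quad\sum_Rx_R=\mathbf x-x',\quad\sum_R\chi(R)=\chi(\Sigma)-x'+n .
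\]
Therefore
\[
N-n=\sum_R\big(m_R+w_R+2x_R-\chi(R)\big).
\]
Only a disc has $\chi(R)>0$. By Lemma~\ref{lem:region}, every term is non-negative, and it vanishes only if $x_R=0$ and $R$ is of kind (a), (b) or (c).
\end{proof}

\subsection{Generation}

The following proposition finishes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
The thick subcategory $\cT$ generated by a complete family is $\cD$.
\end{proposition}

\begin{proof}
Suppose that a single arc $X$ of the family ends at $P$, together with an arc not isotopic to $X$. Then two of the corners at $P$ lie between an arc isotopic to $X$ and an arc that is not. One of these two corners is open. Slide the second arc along the first through it. By Lemma~\ref{lem:slide}, $\cT$ is unchanged.

The new family is complete. Indeed, a slide does not change the topology of the regions or their unmarked boundary. At $P$, the open corner merges with the next one. The merged corner belongs to the region of that next corner, and is a wall exactly when that corner was. The corners at other orbifold points keep their degrees and tags.

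Each slide removes one orbifold end, so we may assume that no slide is possible. Each region has only one boundary circle that is not an unmarked component of $\partial\Sigma$. So the union of the arcs and the boundary components meeting $\bM$ is connected. If there were a double arc, some double arc would therefore share an end with a single arc, and we could slide. Hence the arcs at each orbifold point $P$ are parallel single arcs. Let $X_P$ be their lift. Each bigon between them contains the wall at $P$, so there are one or two of them.

Let $\cU$ be the thick subcategory of objects $U\in\cF$ with $\{U\}\in\cT$. It contains the lifts of the plain arcs. If two arcs end at $P$, their bigon contains a wall, so they are shifts of $X_P^+$ and $X_P^-$ by Proposition~\ref{prop:objects}. Thus $X_P\in\cU$. Erase one arc from each such pair.

If only one arc ended at $P$, the wall at $P$ lies in a region of kind (b). This region lifts to a polygon in which $X_P$ occurs once as a side. The other sides are lifts of plain arcs, or arcs $X_Q$ such that the wall at $Q$ was not in this region, so that two arcs ended at $Q$. All of them lie in $\cU$. So $X_P\in\cU$ by (F2).

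The lifts of all the arcs now lie in $\cU$. They cut $\surf$ into discs with at most one unmarked boundary interval, and annuli around unmarked components. By (F2), $\cU$ contains the boundary arcs as well, and hence a full system. So $\cU=\cF$. Every $E\in\cD$ is a summand of $\{\Res E\}$, and therefore $\cT=\cD$.
\end{proof}

\begin{remark}
Parallel arcs with different gradings do occur in tilting objects. Let $\Sigma$ be a disc with one orbifold point $P$ and $\bar{\mathbf m}\ge2$. Join $P$ to every marked segment, and take one of these arcs twice. Give all the arcs the tag $+$. Grade them so that the corner of the bigon at $P$ has degree $1$ and the other corners at $P$ have degree $0$. Conditions (1)--(3) hold and $n=\bar{\mathbf m}+1=N$. So we obtain a tilting object with summands of the form $X^+$ and $X^-[\pm1]$. This is an exception to \cite[Remark 5.11]{AP}; it does not affect their theorem.
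\end{remark}

\begin{thebibliography}{BSW24}

\bibitem[AP24]{AP} C.~Amiot and P.-G.~Plamondon, \emph{Skew-group $A_\infty$-categories as Fukaya categories of orbifolds}, arXiv:2405.15466. Numbering refers to the revised version.

\bibitem[APS23]{APS} C.~Amiot, P.-G.~Plamondon and S.~Schroll, \emph{A complete derived invariant for gentle algebras via winding numbers and Arf invariants}, Selecta Math. (N.S.) \textbf{29} (2023), Paper No.~30.

\bibitem[BSW24]{BSW} S.~Barmeier, S.~Schroll and Z.~Wang, \emph{Partially wrapped Fukaya categories of orbifold surfaces}, arXiv:2407.16358.

\bibitem[BW26]{BW} S.~Barmeier and Z.~Wang, \emph{Fukaya categories of orbifold surfaces in representation theory}, arXiv:2602.17370.

\bibitem[CK24]{CK} C.-H.~Cho and K.~Kim, \emph{Topological Fukaya category of tagged arcs}, arXiv:2404.10294.

\bibitem[FST08]{FST} S.~Fomin, M.~Shapiro and D.~Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. \textbf{201} (2008), 83--146.

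\bibitem[GP99]{GP} C.~Geiss and J.~A.~de la Pe\~na, \emph{Auslander--Reiten components for clans}, Bol. Soc. Mat. Mexicana (3) \textbf{5} (1999), 307--326.

\bibitem[HKK17]{HKK} F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{126} (2017), 247--318.

\bibitem[OZ22]{OZ} S.~Opper and A.~Zvonareva, \emph{Derived equivalence classification of Brauer graph algebras}, Adv. Math. \textbf{402} (2022), 108341.

\bibitem[QZZ22]{QZZ} Y.~Qiu, C.~Zhang and Y.~Zhou, \emph{Two geometric models for graded skew-gentle algebras}, arXiv:2212.10369.

\bibitem[RR85]{RR} I.~Reiten and C.~Riedtmann, \emph{Skew group algebras in the representation theory of Artin algebras}, J. Algebra \textbf{92} (1985), 224--282.

\bibitem[Sei08]{Sei} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2008.

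\end{thebibliography}

\end{document}
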